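\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\tp}{\tilde\phi}
\newcommand{\tH}{\tilde H}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\slim}{s-lim}

\title[Inverse problems for interacting quantum fields]{Inverse problems for interacting quantum fields: Imaging with vacuum fluctuations}
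\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $P(\phi)_2$ quantum field theory with an unknown, position-dependent polynomial interaction of arbitrary strength. We prove that the interaction is determined, up to a shift of the field, by each of three sets of data: the vacuum correlation functions in an arbitrarily small region of spacetime, the source to solution map on an arbitrarily small interval, and the reflection part of the scattering matrix. We also prove that the correlation functions of one unknown state, recorded for a finite time, determine the interaction in the largest region that causality permits. The proofs are nonperturbative and place no restriction on the number of particles.
\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about the forces between particles has been inferred from collisions. Behind this practice lies an inverse problem: do the observations determine the interaction? There is an extensive theory for the Schr\"odinger equation and for classical nonlinear waves. For quantum fields, where a collision may produce any number of particles, the closest uniqueness theorems concern models that reduce to linear equations in finitely many variables. Sasaki and Suzuki \cite{SS} treated a quantized field obeying a linear Klein--Gordon equation. Lassas, Nursultanov, Oksanen and Schotland \cite{LNOS} recovered the density of a system of two-level atoms from two-photon measurements, under a geometric condition on the source and detectors. Single photons were subsequently treated in \cite{CLNOSS}. In the last two works the rotating wave approximation conserves the number of excitations, and the analysis takes place in the sector where this number is two or one.

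Here we solve the inverse problem for a nonlinear relativistic quantum field, for which no such reduction is available. We recover the whole interaction of the $P(\phi)_2$ model. The coupling need not be small, and the detector may be placed anywhere. We are not aware of an earlier nonperturbative uniqueness theorem of this kind.

\subsection{Model}
Fix a mass $m>0$ and an even integer $d\ge4$. Let $\mathcal P$ be the set of interactions
\begin{equation}\label{class}
P(x,\xi)=g(x)\Big(\xi^d+\sum_{j=1}^{d-1}q_j(x)\xi^j\Big),\qquad 0\le g\in C_0^\infty(\R),\quad q_j\in C^\infty(\R;\R).
\end{equation}
The symbols $P'$ and $P^{(k)}$ denote derivatives in $\xi$. Let $\F$ be the bosonic Fock space over $L^2(\R)$, with time-zero fields $\phi,\pi$ and free Hamiltonian $H_0=d\Gamma(\omega)$, where $\omega(k)=(k^2+m^2)^{1/2}$. The Hamiltonian of the model is
\[
H=H_0+V,\qquad V=\int_\R\wick{P(x,\phi(x))}\,dx,
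\]
where the colons denote Wick ordering. The field $\phi(t,x)=e^{itH}\phi(x)e^{-itH}$ obeys
\[
(\Box+m^2)\phi+\wick{P'(x,\phi)}=0,\qquad \Box=\partial_t^2-\partial_x^2.
\]
The operator $H$ is self-adjoint and has a unique normalized ground state $\Omega$, up to a phase, called the vacuum. We set
\[
v(x)=\ip{\Omega,\phi(x)\Omega},\qquad \tp=\phi-v,\qquad \tH=H-\inf\operatorname{spec}H .
\]
Test functions are real unless stated otherwise. For a pair $F=(F_0,F_1)$ of Schwartz functions, the displacement operator $D(F)=\exp i(\phi(F_1)-\pi(F_0))$ satisfies $D(F)^*\phi D(F)=\phi+F_0$ and $D(F)^*\pi D(F)=\pi+F_1$. For a function $w(t,x)$ we write $D_t(w)=D(w(t),\partial_tw(t))$.

\subsection{Inverse Problem}
We consider three experiments. Let $O\subset\R^2$ be a non-empty open set and $W\subset\R$ a non-empty bounded open interval. No relation between these sets and the support of $g$ is assumed.

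In the first experiment there is no source. We record the \emph{vacuum correlation functions}
\begin{equation}\label{wightman}
\ip{\Omega,\tp(f_1)\cdots\tp(f_n)\Omega},\qquad n\ge1,\quad f_1,\dots,f_n\in C_0^\infty(O),
\end{equation}
where the fields are smeared in space and time.

In the second, a classical source $f\in C_0^\infty((0,\infty)\times W)$ acts on the vacuum. Let $u^f$ solve $i\partial_tu=(H-\phi(f(t)))u$ with $u(0)=\Omega$. The \emph{source to solution map} records the change in the mean field:
\[
\Lambda f(t,x)=\ip{u^f(t),\tp(x)u^f(t)},\qquad t>0,\quad x\in W.
\]

The third is a scattering experiment. A wave packet is a function
\[
w(t,x)=\re\int c(k)e^{i(kx-\omega(k)t)}\,dk,\qquad c\in C_0^\infty(\R\setminus\{0\};\mathbb C).
\]
It is right-moving or left-moving if $c$ is supported in $k>0$ or $k<0$, respectively. The strong limits $D^\pm(w)$ of $e^{itH}D_t(w)e^{-itH}$ as $t\to\pm\infty$ exist \cite{DG,GP}. The \emph{reflection amplitudes} are
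\[
\mathcal R(w_+,w_-)=\ip{D^+(w_+)\Omega,D^-(w_-)\Omega},\qquad w_+\text{ right-moving},\quad w_-\text{ left-moving}.
\]
These are the elements of the scattering matrix between coherent states in which all particles arrive from the right and return to the right.

The task is to recover $P$ from any one of these data. There is one obstruction, namely the change of variable $\phi\mapsto\phi+h(x)$. We call $P_1$ and $P_2$ \emph{gauge equivalent} if there is a real Schwartz function $h$ such that
\begin{equation}\label{gauge}
P_1'(x,\xi)=P_2'(x,\xi+h(x))+(m^2-\partial_x^2)h(x)
\end{equation}
for all $x,\xi\in\R$.

\subsection{Main Result}
Objects belonging to the interaction $P_j$ carry the index $j$.

\begin{theorem}\label{main}
For $P_1,P_2\in\mathcal P$ the following are equivalent.
\begin{enumerate}
\item[(i)] The vacuum correlation functions \eqref{wightman} coincide.
\item[(ii)] $\Lambda_1=\Lambda_2$.
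\item[(iii)] $\mathcal R_1=\mathcal R_2$.
\item[(iv)] $P_1$ and $P_2$ are gauge equivalent.
\end{enumerate}
\end{theorem}

The gauge disappears if neither polynomial contains the term $\xi^{d-1}$. Indeed, the coefficients of $\xi^{d-1}$ and $\xi^{d-2}$ in \eqref{gauge} then give $g_1=g_2$ and $g_1h=0$, and hence $P_1=P_2$. In particular, even interactions such as $g(x)\phi^4$ are determined exactly.

There is also a local result, in which the state is arbitrary and unknown. For $T>0$ put
\[
W_T=\{x:\dist(x,W)<T\},\qquad \Diamond_T=\{(t,x):|t|+\dist(x,W)<T\}.
\]

\begin{theorem}\label{local}
Let $P_1,P_2\in\mathcal P$ and let $\varrho_1,\varrho_2$ be density matrices on $\F$. Assume that
\begin{equation}\label{corr}
\tr\big(\varrho_j\,e^{i\phi_j(t_1,f_1)}\cdots e^{i\phi_j(t_n,f_n)}\big)
\end{equation}
is the same for $j=1,2$ whenever $n\geq1$, $|t_k|<T$ and $f_k\in C_0^\infty(W)$. Then \eqref{gauge} holds for $x\in W_T$, with a real function $h\in C^\infty(W_T)$ that vanishes on $W$.
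\end{theorem}

The set $W_T$ is optimal: by finite speed of propagation, \eqref{corr} does not depend on the values of $P_j$ outside it. In Appendix~\ref{app:volume} we deduce a global result for couplings without compact support. The proof also gives a timelike tube theorem.

\begin{corollary}\label{tube}
Let $P\in\mathcal P$. The von Neumann algebra generated by the field in $(-T,T)\times W$ contains $e^{i\phi(t,f)}$ whenever $f$ is smooth and $\{t\}\times\supp f\subset\Diamond_T$.
\end{corollary}

\subsection{Physical Considerations and Related Work}
The model describes a quantum field in one space dimension, interacting with an inhomogeneous nonlinear medium of density $g$. The imaging scheme of \cite{LNOS} uses prepared pairs of entangled photons. By Theorem~\ref{main}, in the present model the fluctuations of the vacuum already contain a complete image of the medium, however distant it is. Our results concern a different model from \cite{LNOS} and do not contain the theorem proved there. They are limited to one space dimension and to time-independent interactions of the form \eqref{class}, and they give no stability estimate.

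For classical nonlinear waves, uniqueness is usually proved by expanding in small sources; see Morawetz and Strauss \cite{MS} and Kurylev, Lassas and Uhlmann \cite{KLU}. For a quantum field this expansion does not isolate the coefficients of $P$, since all of them contribute at each order through loop corrections. We use strong sources instead. An outgoing high-frequency wave gives the field a very large mass behind a null front. This freezes the field there, much as in the quantum Zeno effect \cite{MiS}. An incoming wave measures the integral of the operator $P^{(d-1)}(x,\phi)$ along a light ray, and freezing removes the part of the integral behind the front. By moving the front we obtain the operator at each point.

Several ingredients come from earlier work. Crossing waves are central in \cite{KLU}, and high-frequency waves of large amplitude were used in classical inverse problems by S\'a Barreto and Stefanov \cite{SBS}. The operator \eqref{K} measures the failure of Bogoliubov's causal factorization \cite{BS}. Passing from a short time interval to all times is the argument of Reeh and Schlieder \cite{RS}. That retarded and time-ordered functions are boundary values of one analytic function goes back to Ruelle \cite{Ru} and Araki \cite{Ar1}. The timelike tube theorem is due to Borchers \cite{Bo} and Araki \cite{Ar2} for translation invariant theories, and to Strohmaier and Witten \cite{SW} in the real analytic setting; in Corollary~\ref{tube} the couplings are only smooth. The construction of a field theory with a prescribed factorizing scattering matrix \cite{Le} is a different problem from the uniqueness studied here.

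\section{Direct problem}

We realize $\F$ as $L^2(\mu)$, where $\mu$ is the Gaussian measure under which $\phi$ has covariance $(2\omega)^{-1}$. The norm of $L^p(\mu)$ is $\|\cdot\|_p$. Let $\N$ be the number operator, so that $H_0\ge m\N$, and let $\mathcal C=\bigcap_k\Dom H_0^k$. For a polynomial $Q$ we write $\wick{Q}(f)=\int f(x)\wick{Q(x,\phi(x))}\,dx$. We use the following known facts; see \cite{Si,SHK} and \cite[Sections X.7, X.9]{ReS}.

\begin{enumerate}
\item[(F1)] A Wick polynomial $Y$ of degree at most $d$ satisfies $\|Y\|_p\le Cp^{d/2}\|Y\|_2$ for $p\ge2$, and $\|Y(\N+1)^{-d/2}\|\le C\|Y\|_2$. The function $\wick{\phi^j}(f)$ is measurable with respect to the field in any neighborhood of $\supp f$.
\item[(F2)] If $Y$ is a real Wick polynomial and $e^{-Y}\in L^q$ for all $q<\infty$, then $H_0+Y$ is essentially self-adjoint on $\mathcal C$ and bounded below. For each $\eps>0$ there are $p>2$ and $q<\infty$ such that the norm of $e^{-\eps(H_0+Y)}:L^2\to L^p$ is bounded in terms of $\eps$ and $\|e^{-Y}\|_q$.
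\item[(F3)] If $Y$ is a real function and $\mathcal C\subset\Dom Y$, then $\N+Y\ge-\log\|e^{-Y}\|_2$ on $\mathcal C$ \cite{Gr}.
\item[(F4)] The bottom of the spectrum of $H$ is a simple isolated eigenvalue \cite{GJ,SHK,GP}.
\item[(F5)] For an open interval $I$, let $\mathcal A(I)$ be the von Neumann algebra generated by the $D(F)$ with $F$ compactly supported in $I$. If $Y\in\mathcal A(I)$, then $e^{itH}Ye^{-itH}$ belongs to $\mathcal A(I_{|t|})$ and depends only on the restriction of $P$ to $I_{|t|}$. Here $I_{|t|}$ is the $|t|$-neighborhood of $I$ \cite{GJ}.
\end{enumerate}

For $\kappa\ge2$, let $\phi_\kappa$ be the field with momenta restricted to $|k|\le\kappa$. Its variance is $O(\log\kappa)$. We have
\begin{equation}\label{wickbounds}
\|\wick{\phi^j}(f)\|_2\le C\|f\|_{H^{-1/4}},\qquad \|\wick{\phi^j}(f)-\wick{\phi_\kappa^j}(f)\|_2\le C\kappa^{-1/4}\|f\|_{L^2}
\end{equation}
for $1\le j\le d$. Indeed, the squared norms are integrals of $|\hat f(k_1+\dots+k_j)|^2\prod_i\omega(k_i)^{-1}$. One extracts the factor $\omega^{-1/2}$ of the largest momentum, and $\omega^{-1/2}*\omega^{-1}*\dots*\omega^{-1}$ is bounded by Young's inequality.

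The next lemma is Nelson's lower bound, with its dependence on a parameter made explicit.

\begin{lemma}\label{nelson}
Let $B=\sum_{j=0}^{d-1}\wick{\phi^j}(gb_j)$, where $b_j$ are real measurable functions with $|b_j|\le1$. For $A\ge1$ and $0<p<\infty$,
\begin{equation}\label{nelsonbound}
\int e^{-p(V-A|B|)}\,d\mu\le e^{C_pA^d},\qquad \tfrac12H_0+A|B|\le H+CA^d,
\end{equation}
with constants independent of $A$ and $b_j$.
\end{lemma}

\begin{proof}
Let $Y=V\pm AB$, and define $Y_\kappa$ by replacing $\phi$ with $\phi_\kappa$. The Wick powers of $\phi_\kappa$ are Hermite polynomials with variance $O(\log\kappa)$, and all coefficients contain the factor $g$. Young's inequality therefore gives $Y_\kappa\ge-C(A^d+(\log\kappa)^{d/2})$. Also $\|Y-Y_\kappa\|_2\le CA\kappa^{-1/4}$ by \eqref{wickbounds}. Take $\kappa=A^4e^n$ with $n\ge1$. By (F1) and Chebyshev's inequality,
\[
\mu\big(Y<-C(A^d+n^{d/2})\big)\le\mu(|Y-Y_\kappa|>1)\le C\exp(-ce^{n/(2d)}).
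\]
Summing over $n$ gives $\int e^{-pY}d\mu\le e^{C_pA^d}$ for both signs, which proves the first bound. The second follows from (F3), applied to $\frac2m(V-A|B|)$.
\end{proof}

Let $\Hs_+$ be the form domain of $H$ and $\Hs_-$ its dual. The space $\mathcal C$ is dense in $\Hs_+$. By \eqref{nelsonbound}, each $B$ as above defines a form on $\Hs_+$ of relative bound zero, given by an absolutely convergent integral against $\mu$. For Schwartz $f$, the operators $\phi(f)$ and $\pi(f)$ are bounded from $\Hs_+$ to $\F$, and $\Hs_+$ is a core for them. The operator $D(F)$ preserves $\mathcal C$, and
\begin{equation}\label{displace}
D(F)^*HD(F)=H_0+\int\wick{P(x,\phi+F_0)}\,dx+\pi(F_1)+\phi((m^2-\partial_x^2)F_0)+c(F),
\end{equation}
where the number $c(F)$ does not depend on $P$. Hence $D(F)$ is bounded on $\Hs_\pm$ and strongly continuous in $F$ on these spaces.

\begin{lemma}\label{point}
For $j=1,2$, $\wick{\phi^j(x)}$ is a bounded form on $\Dom H_0^{1/2}$. It is uniformly bounded and norm continuous in $x$, and
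\[
\pm\big(\wick{\phi^j(x)}-\wick{\phi_\kappa^j(x)}\big)\le C\kappa^{-1/4}(H_0+1).
\]
\end{lemma}

\begin{proof}
Let $a(k)$ be the annihilation operators. The Cauchy--Schwarz inequality on each particle sector gives
\begin{align*}
\Big\|\int w(k)a(k)\,dk\;\chi\Big\|&\le\|\omega^{-1/2}w\|_{L^2}\|H_0^{1/2}\chi\|,\\
\Big\|(\N+1)^{-1/2}\int w(k_1,k_2)a(k_1)a(k_2)\,dk\;\chi\Big\|&\le C\big\|(\omega(k_1)+\omega(k_2))^{-1/2}w\big\|_{L^2}\|H_0^{1/2}\chi\|.
\end{align*}
The relevant kernels are multiples of $e^{ikx}\omega(k)^{-1/2}$ and of its tensor square. The squared norms on the right are therefore bounded by the integrals of $\omega^{-2}$ and $(\omega(k_1)\omega(k_2))^{-3/2}$. These are finite, and the contribution of momenta larger than $\kappa$ is $O(\kappa^{-1/2})$. The term with one creation and one annihilation operator is controlled by the first estimate. Continuity follows by dominated convergence.
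\end{proof}

\subsection{Direct problem for auxiliary equation}
We need the equation
\begin{equation}\label{aux}
i\partial_tu=(H+B(t))u,\qquad B(t)=\sum_{j=0}^{d-1}\wick{\phi^j}(gb_j(t))+\phi(b(t)),
\end{equation}
on compact time intervals. We call $B$ \emph{admissible} if the $b_j(t,x)$ are real, measurable and bounded, $b$ is a smooth function of $t$ with values in the real Schwartz space, and $t\mapsto B(t)$ is $C^1$ in the norm of operators $\Hs_+\to\Hs_-$.

The operators $H+B(t)$ then have the common form domain $\Hs_+$. By Kisy\'nski's theorem \cite{Ki}, there is a unitary propagator $\U_B(t,t')$ such that, for $\chi\in\Hs_+$, the function $u(t)=\U_B(t,t')\chi$ is the unique solution of \eqref{aux} in $C(\Hs_+)\cap C^1(\Hs_-)$ with $u(t')=\chi$. In the next lemma $\ip{Y}=\ip{u(t),Yu(t)}$.

\begin{lemma}\label{props}
Let $B$ be admissible.
\begin{enumerate}
\item[(a)] $\frac d{dt}\ip{H+B(t)}=\ip{\partial_tB(t)}$.
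\item[(b)] In the sense of distributions,
\[
(\Box+m^2)\ip{\phi}+\ip{\wick{P'}}+\sum_{j\ge1}j\,gb_j\ip{\wick{\phi^{j-1}}}+b\,\|\chi\|^2=0 .
\]
\item[(c)] Suppose that, for some $s\in\R$ and all $t$, the functions $b_j(t)$ and $b(t)$ vanish on $(t-s,\infty)$. Then, for $t\ge t'$, the field in $(t-s,\infty)$ has the same distribution in the states $u(t)$ and $e^{-i(t-t')H}\chi$.
\item[(d)] Let $w$ and $f$ be smooth functions of $t$ with values in the real Schwartz space. Then
\[
\U_{-\phi(f)}(t,t')=\exp\Big(i\theta-i\int_{t'}^t\!\int gw^d\,dx\,d\tau\Big)D_t(w)\,\U_{B_w}(t,t')\,D_{t'}(w)^*,
\]
where $\theta\in\R$ does not depend on $P$ and
\[
B_w=\sum_{k=1}^{d-1}\frac1{k!}\wick{P^{(k)}}(w^k)+\phi((\Box+m^2)w-f).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $L=H+B(t)+c$, with $c$ so large that $L\ge1$.

(a) The derivative of $\ip{L(1+\eps L)^{-1}}$ is $\ip{(1+\eps L)^{-1}(\partial_tB)(1+\eps L)^{-1}}$. Integrate in $t$ and let $\eps\to0$.

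(b) For $D=D(\eps F)$ we have $\frac d{dt}\ip{D}=i\ip{D(D^*LD-L)}$. By \eqref{displace}, $D^*LD-L$ is a polynomial in $\eps$ whose coefficients are bounded forms on $\Hs_+$. Integrate in $t$ and differentiate at $\eps=0$. For $F=(0,f)$ we get $\frac d{dt}\ip{\phi(f)}=\ip{\pi(f)}$. For $F=(f,0)$ we get the formula for $\frac d{dt}\ip{\pi(f)}$, and together these prove (b).

(c) Let $f\in C_0^\infty((t-s,\infty))$ and $Y(\tau)=e^{i(t-\tau)H}e^{i\phi(f)}e^{-i(t-\tau)H}$ for $t'\le\tau\le t$. By (F5), $Y(\tau)\in\mathcal A((\tau-s+\delta,\infty))$ for some $\delta>0$. Thus $Y(\tau)$ commutes with the spectral projections of $B(\tau)$, and it preserves $\Hs_+$. It follows that $\ip{u(\tau),Y(\tau)u(\tau)}$ has zero derivative. So the two characteristic functionals agree.

(d) On $\Hs_+$, the operator $D_t(w)^*\,i\partial_tD_t(w)$ equals $\pi(\partial_tw)-\phi(\partial_t^2w)$ plus a real number independent of $P$. Substitute $u=D_t(w)\tilde u$ in $i\partial_tu=(H-\phi(f))u$, and use \eqref{displace}, Taylor's formula and uniqueness of solutions.
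\end{proof}

Rapidly oscillating perturbations need not satisfy uniform energy estimates. The next proposition uses such estimates only for the limit.

\begin{proposition}\label{continuity}
Let $B$ and $B_\nu$ be admissible on $[t_0,t_1]$, and assume that $\int_{t_0}^{t_1}\|B_\nu(t)-B(t)\|_2\,dt\to0$. Then $\U_{B_\nu}(t_1,t_0)\to\U_B(t_1,t_0)$ strongly.
\end{proposition}

\begin{proof}
Let $\chi\in\Hs_+$ and $u(t)=\U_B(t,t_0)\chi$. With $L(t)=H+B(t)+c\ge1$, set $u_\eps(t)=e^{-\eps L(t)}u(t)$. Then $\|u_\eps-u\|\le C\eps^{1/2}$. The norm of $e^{-\tau L}:\Hs_-\to\F$ is $O(\tau^{-1/2})$, so the formula
\[
\partial_te^{-\eps L}=-\int_0^\eps e^{-\tau L}(\partial_tB)e^{-(\eps-\tau)L}\,d\tau
\]
shows that $u_\eps$ solves \eqref{aux} up to an error of size $C\eps^{1/2}$ in $\F$. By (F2) and Lemma~\ref{nelson}, $u_\eps(t)$ is bounded in $L^p$ for some $p=p(\eps)>2$. H\"older's inequality and (F1) give $\|(B_\nu-B)u_\eps\|\le C_\eps\|B_\nu-B\|_2$. Duhamel's formula for the unitary propagator $\U_{B_\nu}$ now yields
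\[
\|\U_{B_\nu}(t_1,t_0)\chi-u(t_1)\|\le C\eps^{1/2}+C_\eps\int_{t_0}^{t_1}\|B_\nu-B\|_2\,dt .
\]
Let $\nu\to\infty$ and then $\eps\to0$. The claim follows by density.
\end{proof}

\section{High-frequency analysis}\label{sec:hf}

In this section we construct the field away from $W$ from operators associated with sources in $W$. Fix $T>0$. For admissible $B,B'$ on $[-T,T]$, let
\begin{equation}\label{K}
S[B]=e^{iTH}\U_B(T,-T)e^{iTH},\qquad K[B,B']=S[B]^*S[B+B']S[B']^* .
\end{equation}
Two derivatives of the interaction play a role:
\begin{equation}\label{Phi}
\Phi(x)=\frac{P^{(d-1)}(x,\phi(x))}{(d-1)!}=g(x)\big(d\,\phi(x)+q_{d-1}(x)\big),\qquad \Psi(x)=\frac{\wick{P^{(d-2)}(x,\phi(x))}}{(d-2)!}.
\end{equation}
The field $\Psi$ is $g$ times a quadratic polynomial in $\phi$ with leading coefficient $\binom d2$.

Translate so that $0\in W$, and take $\delta\in(0,T)$ with $[-\delta,0]\subset W$. Choose smooth functions $0\le\eta_0,\eta\le1$ that vanish for $x\le-\delta$ and equal one for $x\ge0$, with $\eta_0=1$ on $\supp\eta$. For $s\in(-T+\delta,T)$, $M\ge0$ and $0\le\beta\in C_0^\infty((-\infty,T-\delta))$, put
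\[
B_M(t)=M\int_{-\infty}^{t-s}\eta_0(x)^{d-2}\Psi(x)\,dx,\qquad \zeta(t,x)=\eta(x)^{d-1}\beta(t+x).
\]
By Lemma~\ref{point}, both $B_M$ and $\Phi(\zeta(t))$ are admissible. The perturbation $B_M$ is a mass term behind the null front $t-x=s$. We first show that it can be produced by a wave sent from $W$.

\begin{lemma}\label{profiles}
Let $k_0\in\{d-2,d-1\}$, and let $a\ge0$ be a bounded measurable function that vanishes outside a bounded open interval $J$. There are real $\rho_\nu\in C_0^\infty(J)$ such that, in $H^{-1/4}(\R)$,
\[
\rho_\nu^{k_0}\to a,\qquad \rho_\nu^k\to0\quad\text{for }1\le k\le d-1,\ k\ne k_0 .
\]
\end{lemma}

\begin{proof}
For $A>1$ define a periodic step function $\vartheta_A$ as follows. If $k_0=d-1$, it equals $A$ on a fraction $A^{-k_0}$ of the period. If $k_0=d-2$, it takes each of the values $\pm A$ on a fraction $A^{-k_0}/2$. Elsewhere it is zero. For $1\le k\le d-1$, the mean $m_{k,A}$ of $\vartheta_A^k$ tends to $\delta_{kk_0}$ as $A\to\infty$.

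Let $\rho(y)=a(y)^{1/k_0}\vartheta_A(\lambda y)$. As $\lambda\to\infty$, $\rho^k$ tends to $m_{k,A}\,a^{k/k_0}$ weakly in $L^2(J)$, and hence strongly in $H^{-1/4}$. Choose first $A$ and then $\lambda$ large, and approximate $\rho$ in $L^{2d}$ by a function in $C_0^\infty(J)$.
\end{proof}

\begin{lemma}\label{average}
There are smooth sources $f_\nu,f'_{\nu'}$ supported in $\R\times[-\delta,0]$ and real numbers $\theta_{\nu\nu'}$, all independent of $P$, such that
\[
K[B_M,\Phi(\zeta)]=\slim_{\nu\to\infty}\ \slim_{\nu'\to\infty}\ e^{i\theta_{\nu\nu'}}K[-\phi(f_\nu),-\phi(f'_{\nu'})].
\]
\end{lemma}

\begin{proof}
Take $\rho_\nu$ from Lemma~\ref{profiles} with $k_0=d-2$, $J=(s,T+2\delta)$ and $a=M1_J$. Take $\rho'_{\nu'}$ with $k_0=d-1$, $a=\beta$ and $\overline J\subset(-\infty,T-\delta)$. Set
\[
r=\eta_0(x)\rho_\nu(t-x),\qquad l=\eta(x)\rho'_{\nu'}(t+x),\qquad f_\nu=\Box r,\qquad f'_{\nu'}=\Box l .
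\]
The sources are supported where the cutoffs are not constant. Both waves have compact support in $x$. Moreover, $r$ vanishes near $t=-T$ and $l$ vanishes near $t=T$.

Apply Lemma~\ref{props}(d) to $w=r$, $r+l$ and $l$, each time with $f=\Box w$. Then the last term of $B_w$ is $m^2\phi(w)$. Since $D_T(r+l)=D_T(r)$, $D_{-T}(r+l)=D_{-T}(l)$ and $D_{-T}(r)=D_T(l)=1$, all displacement operators cancel in \eqref{K}. For a suitable $\theta_{\nu\nu'}$ independent of $P$, we obtain
\[
e^{i\theta_{\nu\nu'}}K[-\phi(f_\nu),-\phi(f'_{\nu'})]=e^{-i\Theta}S[B_r]^*S[B_{r+l}]S[B_l]^*,
\]
where
\[
\Theta=\int_{-T}^T\!\int g\big((r+l)^d-r^d-l^d\big)\,dx\,dt .
\]

Fix $\nu$ and let $\nu'\to\infty$. For $1\le k\le d-1$, both $l^k$ and $(r+l)^k-r^k$ converge to $\delta_{k,d-1}\zeta$ in $H^{-1/4}$, uniformly for $|t|\le T$. By \eqref{wickbounds}, $B_l\to\Phi(\zeta)$ and $B_{r+l}\to B_r+\Phi(\zeta)$ in $L^2(\mu)$, uniformly in $t$. Also $\Theta\to d\iint gr\zeta$. By Proposition~\ref{continuity}, the right-hand side converges strongly to
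\[
\exp\Big(-id\iint gr\zeta\Big)K[B_r,\Phi(\zeta)].
\]
Here we used that strong convergence of unitary operators to a unitary operator is preserved by adjoints and products. Now let $\nu\to\infty$. In the same way $B_r\to B_M$, while $r\to0$ in $H^{-1/4}$, so the phase tends to one. Another application of Proposition~\ref{continuity} completes the proof.
\end{proof}

Let $\mathcal V_M(t)=\U_{B_M}(t,-T)e^{iTH}$, so that $\mathcal V_0(t)=e^{-itH}$. Define $X_M:\Hs_+\to\F$ by
\[
X_M=\int_{-T}^T\mathcal V_M(t)^*\,\Phi(\zeta(t))\,\mathcal V_M(t)\,dt .
\]
For $\chi\in\Hs_+$, Duhamel's formula and Proposition~\ref{continuity} give
\[
S[B_M]^*S[B_M+\eps\Phi(\zeta)]\chi=\chi-i\eps X_M\chi+o(\eps).
\]
Combining this with the case $M=0$, we find that
\begin{equation}\label{derivative}
K[B_M,\eps\Phi(\zeta)]\chi=\chi+i\eps(X_0-X_M)\chi+o(\eps),\qquad\eps\downarrow0 .
\end{equation}
The following lemma is the key estimate. We write $\Phi(t,x)=e^{itH}\Phi(x)e^{-itH}$.

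\begin{lemma}\label{freeze}
For $\chi,\chi'\in\Hs_+$,
\[
\lim_{M\to\infty}\ip{\chi',(X_0-X_M)\chi}=\iint_{t-x>s}\zeta(t,x)\ip{\chi',\Phi(t,x)\chi}\,dx\,dt .
\]
\end{lemma}

\begin{proof}
By polarization we may take $\chi'=\chi$. Write $\ip{\cdot}_M$ for the expectation in $\mathcal V_M(t)\chi$. Constants are independent of $M\ge2$ and $|t|\le T$. By Lemma~\ref{props}(c) and the continuity in Lemma~\ref{point},
\begin{equation}\label{ahead}
\ip{\Phi(x)}_M=\ip{\Phi(x)}_0,\qquad\ip{\Psi(x)}_M=\ip{\Psi(x)}_0\qquad\text{for }x\ge t-s .
\end{equation}
It therefore suffices to show that
\begin{equation}\label{behind}
\iint_{t-x>s}\zeta\,\ip{\Phi(x)}_M\,dx\,dt\to0 .
\end{equation}

We first estimate the energy. It changes only at the front, where the field is unperturbed. Indeed, Lemma~\ref{props}(a) and \eqref{ahead} give
\[
\frac d{dt}\ip{H+B_M(t)}_M=M\eta_0(t-s)^{d-2}\ip{\Psi(t-s)}_0 .
\]
Since $B_M(-T)=0$, it follows that $\ip{H+B_M(t)}_M\le CM$.

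If $\phi$ is replaced by $\phi_\kappa$ in $\Psi$, the result is bounded below by $-Cg(x)\log\kappa$. Hence, by Lemma~\ref{point},
\[
B_M(t)\ge-CM\log\kappa-CM\kappa^{-1/4}(H_0+1).
\]
Choose $\kappa$ to be a large multiple of $M^4$ and use $H_0\le2H+C$. This gives $B_M(t)\ge-\frac12H-CM\log M$, and so
\begin{equation}\label{energy}
\ip{H}_M\le CM\log M .
\end{equation}

Next, Lemma~\ref{props}(b) reads
\[
(d-1)M\,1_{\{t-x>s\}}\,\eta_0^{d-2}\ip{\Phi}_M=-(\Box+m^2)\ip{\phi}_M-\ip{\wick{P'}}_M .
\]
On $\supp\zeta\cap\{t-x\ge s\}$ we have $t\ge s-\delta>-T$, and $\zeta$ vanishes near $t=T$. Multiplying $\zeta$ by a cutoff in $t$, we obtain $\zeta_1\in C_0^\infty((-T,T)\times\R)$ that agrees with $\zeta$ on $\{t-x>s\}$. Test the equation with $\zeta_1$, recalling that $\eta_0=1$ on its support. The left-hand side becomes $(d-1)M$ times the integral in \eqref{behind}.

By \eqref{energy}, the first term on the right contributes $O((M\log M)^{1/2})$. For the second, we use \eqref{nelsonbound} with $A=M^{1/d}$:
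\[
|\ip{\wick{P'}(\zeta_1(t))}_M|\le CA^{-1}\big(\ip{H}_M+CA^d\big)\le CM^{1-1/d}\log M .
\]
Thus the integral in \eqref{behind} is $O(M^{-1/d}\log M)$.
\end{proof}

\section{Inverse problem}

We first prove that an operator which intertwines two theories near $W$ also intertwines them in $\Diamond_T$. We then construct such an operator from the data.

Let $P_1,P_2\in\mathcal P$, with form domains $\Hs_+^1,\Hs_+^2$. A bounded operator $U$ on $\F$ is called \emph{regular} if $U\Hs_+^1\subset\Hs_+^2$ and $U^*\Hs_+^2\subset\Hs_+^1$. For forms $Y_j$ on $\Hs_+^j$, the identity $UY_1=Y_2U$ means that
\[
\ip{U^*\chi',Y_1\chi}=\ip{\chi',Y_2U\chi},\qquad\chi\in\Hs^1_+,\quad\chi'\in\Hs_+^2 .
\]
If the $Y_j$ are real smeared fields, affine in $\phi$ and $\pi$, this is an identity of operators on a core. It then implies $Ue^{iY_1}=e^{iY_2}U$.

\begin{proposition}\label{rigidity}
Let $U\ne0$ be regular, let $h_W$ be a real continuous function on $W$, and assume that
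\begin{equation}\label{intertwine}
U\phi_1(t,x)=(\phi_2(t,x)-h_W(x))U,\qquad |t|<T,\quad x\in W .
\end{equation}
Then $h_W$ has a real smooth extension $h$ to $W_T$ that satisfies \eqref{gauge} there, and
\[
U\phi_1(t,x)=(\phi_2(t,x)-h(x))U,\qquad(t,x)\in\Diamond_T .
\]
The function $h$ solves $(m^2-\partial_x^2)h=p$, where $p$ depends only on $P_1$ and $P_2$.
\end{proposition}

\begin{proof}
\emph{Step 1: recovery of $\Phi$.} Let $f$ be a smooth source supported in $\R\times[-\delta,0]$, in the notation of Section~\ref{sec:hf}. For $\chi_j\in\Hs_+^j$, the functions
\[
u_j(t)=e^{itH_j}\U^j_{-\phi(f)}(t,-T)e^{iTH_j}\chi_j
\]
solve $\partial_tu_j=i\phi_j(t,f(t))u_j$ in $\F$. By \eqref{intertwine},
\[
\frac d{dt}\ip{u_2,Uu_1}=-i\Big(\int h_Wf(t)\,dx\Big)\ip{u_2,Uu_1}.
\]
Hence $US_1[-\phi(f)]=e^{-i\iint h_Wf}S_2[-\phi(f)]U$. The exponent is linear in $f$, so the phases cancel in \eqref{K}. Lemma~\ref{average}, with $\eps\beta$ in place of $\beta$, now gives
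\[
UK_1[B^1_M,\eps\Phi_1(\zeta)]=K_2[B^2_M,\eps\Phi_2(\zeta)]U,\qquad\eps>0 .
\]
Differentiate at $\eps=0$ using \eqref{derivative}, and let $M\to\infty$ using Lemma~\ref{freeze}. If $\Gamma(t,x)$ is any matrix element of $\Phi_2(t,x)U-U\Phi_1(t,x)$, we get
\[
\iint_{t-x>s}\eta(x)^{d-1}\beta(t+x)\Gamma(t,x)\,dx\,dt=0 .
\]
The function $\Gamma$ is continuous by Lemma~\ref{point}. Differentiating in $s$ and varying $\beta$, we find that $\Gamma=0$ when $x\ge0$ and $|t|+x<T-\delta$. The origin may be any point of $W$, the number $\delta$ may be arbitrarily small, and the same argument applies after the reflection $x\mapsto-x$. Therefore
\begin{equation}\label{PhiU}
U\Phi_1(t,x)=\Phi_2(t,x)U\qquad\text{in }\Diamond_T .
\end{equation}

\emph{Step 2: the leading coefficient.} Let $f\in C_0^\infty(W_T)$. Smear \eqref{PhiU} with $f$ and differentiate at $t=0$. This gives $U\pi(g_1f)=\pi(g_2f)U$, in addition to $U\Phi_1(f)=\Phi_2(f)U$. The commutator of $\Phi_j(f)$ and $\pi(g_jf)$ is $id\int g_j^2f^2$. Since $U\neq0$, it follows that $\int g_1^2f^2=\int g_2^2f^2$. Thus $g_1=g_2$ on $W_T$.

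Let $G=\{x\in W_T:g_1(x)>0\}$ and $h_0=(q_{1,d-1}-q_{2,d-1})/d$. By \eqref{Phi},
\begin{equation}\label{onG}
U\phi_1(t,x)=(\phi_2(t,x)-h_0(x))U\qquad\text{in }\Diamond_T\cap(\R\times G).
\end{equation}
Moreover, $U$ commutes with $D(b,0)$ for every $b\in C_0^\infty(G)$.

\emph{Step 3: the remaining coefficients.} By \eqref{onG}, at each fixed time $U$ intertwines bounded measurable functions of $\phi_1$ on the corresponding slice of $\Diamond_T\cap(\R\times G)$ with the same functions of $\phi_2-h_0$. Wick polynomials are local by (F1), and their forms are absolutely convergent integrals. Truncation and dominated convergence therefore give
\begin{equation}\label{wickU}
U\,\wick{P_1'(x,\phi_1)}=\wick{P_1'(x,\phi_2-h_0)}\,U\qquad\text{in }\Diamond_T\cap(\R\times G).
\end{equation}
Apply $\Box+m^2$ to \eqref{onG}, and use \eqref{wickU} and Lemma~\ref{props}(b) with $B=0$. At $t=0$ we obtain $\wick{R}(f)U=0$ for $f\in C_0^\infty(G)$, where
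\[
R(x,\xi)=P_2'(x,\xi)-P_1'(x,\xi-h_0)+(m^2-\partial_x^2)h_0 .
\]
Conjugation by $D(\lambda b,0)$, with $b\in C_0^\infty(G)$, gives
\[
\int f\,\wick{R(x,\phi+\lambda b)}\,dx\;U=0,\qquad\lambda\in\R .
\]
Suppose that $R\not\equiv0$ on $G$, and let $R_j(x)\xi^j$ be its highest term that does not vanish identically there. The coefficient of $\lambda^j$ is $(\int R_jb^jf)U$. It vanishes for all $b$ and $f$, which is a contradiction. Hence $R=0$ on $G$.

Both interactions vanish on $W_T\setminus G$. With $p(x)=P_1'(x,0)-P_2'(x,h_0(x))$, we conclude that
\begin{equation}\label{pdef}
P_1'(x,\xi-h_0)-P_2'(x,\xi)=p(x)\ \text{ on }W_T,\qquad(m^2-\partial_x^2)h_0=p\ \text{ on }G .
\end{equation}

\emph{Step 4: the gauge function.} By \eqref{wickU} and \eqref{pdef},
\[
U\,\wick{P_1'(x,\phi_1)}-\wick{P_2'(x,\phi_2)}\,U=pU
\]
in $\Diamond_T\cap(\R\times G)$. This identity extends to $\Diamond_T$. To see this, multiply a test function $f(x)$ by cutoffs in $C_0^\infty(G)$ that increase to $1_G$. The resulting Wick polynomials converge in $L^2(\mu)$ to $\wick{P_j'}(f)$, since $g_j=0$ on $W_T\setminus G$. They are uniformly bounded forms by Lemma~\ref{nelson}. By (F1) they converge as forms on $\mathcal C$, and hence weakly on $\Hs_+^j$.

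Let $Z(t,x)$ be the matrix element of $\phi_2(t,x)U-U\phi_1(t,x)$ between $\chi'$ and $\chi$, and let $c=\ip{\chi',U\chi}$. The field equations give
\[
(\Box+m^2)Z=cp\ \text{ in }\Diamond_T,\qquad Z=ch_W\ \text{ in }(-T,T)\times W .
\]
Choosing $c\ne0$, we see that $(m^2-\partial_x^2)h_W=p$ on $W$. Let $h$ be the solution of this ordinary differential equation on $W_T$ that extends $h_W$. For all $\chi,\chi'$, the continuous function $Z-ch$ solves the homogeneous Klein--Gordon equation in $\Diamond_T$ and vanishes on $(-T,T)\times W$. In one space dimension the equation is also hyperbolic with respect to $x$, so $Z=ch$ in $\Diamond_T$.

Comparison with \eqref{onG} shows that $h=h_0$ on $G$. Now \eqref{gauge} follows from \eqref{pdef} on $G$, and from $p=0$ on $W_T\setminus G$.
\end{proof}

\begin{proof}[Proofs of Theorem~\ref{local} and Corollary~\ref{tube}]
Represent $\varrho_j$ by a unit vector $\Xi_j\in\F\otimes\ell^2$. Let $Y_1$ and $Y_2$ range over corresponding products of exponentials in \eqref{corr}. By assumption, $(Y_1\otimes1)\Xi_1\mapsto(Y_2\otimes1)\Xi_2$ extends to an isometry of the closed spans. These spans reduce the operators $Y_j\otimes1$, so the extension by zero intertwines $Y_1\otimes1$ and $Y_2\otimes1$. One of its matrix entries with respect to $\ell^2$ is a bounded operator $U\ne0$ on $\F$ such that
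\begin{equation}\label{expU}
Ue^{i\phi_1(t,f)}=e^{i\phi_2(t,f)}U,\qquad|t|<T,\quad f\in C_0^\infty(W).
\end{equation}

Let $\vartheta_\eps\in C_0^\infty((-\eps,\eps))$ be an approximate identity, and put
\[
U_\eps=\int\vartheta_\eps(\tau)e^{i\tau H_2}Ue^{-i\tau H_1}\,d\tau .
\]
Then $U_\eps\to U$ strongly, and $U_\eps$ satisfies \eqref{expU} for $|t|<T-\eps$. The function $\tau\mapsto e^{i\tau H_2}U_\eps e^{-i\tau H_1}$ is differentiable in norm. Hence $U_\eps$ maps $\Dom H_1$ into $\Dom H_2$, and its adjoint does the reverse. By interpolation, $U_\eps$ is regular.

Differentiating \eqref{expU} in $f$ gives \eqref{intertwine} for $U_\eps$, with $h_W=0$ and $T-\eps$ in place of $T$. For small $\eps$, Proposition~\ref{rigidity} applies. The resulting functions $h$ solve the same ordinary differential equation and vanish on $W$, so they agree where they are defined. This proves Theorem~\ref{local}.

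For the corollary, take $P_1=P_2$, and let $U$ be any element of the commutant of the given algebra. Then \eqref{expU} holds, and $p=h=0$. So $U_\eps$ commutes with the field in $\Diamond_{T-\eps}$, and $U$ commutes with the field in $\Diamond_T$. The claim follows from the bicommutant theorem.
\end{proof}

We turn to the vacuum data. For $f_k\in C_0^\infty(W)$ and $\re\tau_k>0$, define
\[
\mathcal E_n(\tau;f)=\ip{\Omega,\tp(f_1)e^{-\tau_1\tH}\tp(f_2)\cdots e^{-\tau_{n-1}\tH}\tp(f_n)\Omega}.
\]
This is a holomorphic function of $\tau$, because
\begin{equation}\label{smoothing}
\|\tp(f)e^{-\tau\tH}\|\le C\big(1+(\re\tau)^{-1/2}\big).
\end{equation}
We use the following standard fact \cite[Theorem 3.1.15]{Ho}. Let a function be holomorphic in a wedge over an open subset of $\R^k$, with an open convex cone of imaginary directions, and let it grow at most polynomially towards the edge. Then it has a distributional boundary value, which is independent of the direction of approach. If this boundary value vanishes on an open set, then the function vanishes there in the wedge.

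\begin{lemma}\label{euclid}
Each of the conditions {\rm(i)--(iii)} in Theorem~\ref{main} implies that there is a non-empty bounded open interval $W$ on which the functions $\mathcal E_n$ of the two theories coincide for all $n$.
\end{lemma}

\begin{proof}
Assume (i), and choose intervals with $I\times W\subset O$. The boundary value of $\mathcal E_n$ at $\tau_k=i(t_k-t_{k+1})$ is the correlation function $\ip{\Omega,\tp(t_1,f_1)\cdots\tp(t_n,f_n)\Omega}$, as a distribution in the times. The two boundary values agree on an open set, so the holomorphic functions agree.

For (ii) and (iii) we use induction on $n$, starting from $\mathcal E_1=0$. Let $\Delta$ denote the difference between the two theories, and assume that $\Delta\mathcal E_k=0$ for $k<n$. Define $\mathcal M_n(\lambda;f)$ by replacing each $e^{-\tau_k\tH}$ in $\mathcal E_n$ with $(\tH-\lambda_k)^{-1}$.

Let $\Pi$ be the projection onto $\Omega$, and insert $1=\Pi+(1-\Pi)$ between consecutive fields. Every term that contains $\Pi$ is a polynomial in the functions $\mathcal E_k$ with $k<n$. So only the term with $1-\Pi$ in all positions contributes to $\Delta\mathcal E_n$. By (F4) and \eqref{smoothing}, $\Delta\mathcal E_n$ is integrable on $(0,\infty)^{n-1}$. Its Laplace transform $\Delta\mathcal M_n$ is holomorphic on $(\mathbb C\setminus[\gamma,\infty))^{n-1}$ for some $\gamma>0$, with at most polynomial growth near the cuts.

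On the hyperplane $z_1+\dots+z_n=0$ in $\mathbb C^n$, set
\[
\mathcal G(z)=\sum_{\sigma}\Delta\mathcal M_n\big(\lambda^\sigma(z);f_{\sigma(1)},\dots,f_{\sigma(n)}\big),\qquad\lambda^\sigma_k(z)=z_{\sigma(k+1)}+\dots+z_{\sigma(n)},
\]
where $\sigma$ runs over all permutations. This function is holomorphic on the set where no partial sum of the $z_k$ lies in $[\gamma,\infty)$. That set is star-shaped about $0$, and hence connected. For imaginary $z$, $\mathcal G$ is the Fourier transform of an integrable function on $\R^n$ modulo translations. On the sector $t_{\sigma(1)}>\dots>t_{\sigma(n)}$, this function is $\Delta\mathcal E_n$, evaluated at the successive time differences with permuted test functions. It therefore suffices to prove that $\mathcal G$ vanishes on an open set.

Consider a source $f=\sum_j\eps_ja_j(t)f_j(x)$, with Schwartz functions $a_j$. Replacing $H$ and $\phi$ by $\tH$ and $\tp$ changes the solution only by a phase. The terms of its Dyson expansion are $u^{(0)}=\Omega$ and
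\begin{equation}\label{dyson}
u^{(k)}(t)=i\int_0^\infty e^{-i\tau\tH}\tp(f(t-\tau))u^{(k-1)}(t-\tau)\,d\tau .
\end{equation}
By induction, $u^{(k)}$ and its time derivatives are bounded with values in $\Dom H$, and depend continuously on the $a_j$. Indeed, \eqref{dyson} bounds the derivatives in $\F$, and $\tH u^{(k)}=i\partial_tu^{(k)}+\tp(f)u^{(k-1)}$. By Duhamel's formula, the remainder after $u^{(k)}$ is $O(|\eps|^{k+1})$ in $\F$. For a set $J$ of indices, let $u_J$ be the coefficient of $\prod_{j\in J}\eps_j$ in $u^{(|J|)}$.

Assume (ii), and take compactly supported $a_2,\dots,a_n$. By time translation invariance, $\Lambda$ determines the expectation of $\tp(f_1)$ at time zero. The solution stays bounded in $\Hs_+$ as $\eps\to0$, by Lemma~\ref{props}(a) and Gronwall's inequality. Hence this expectation has a Taylor expansion in $\eps$, and the coefficient of $\eps_2\cdots\eps_n$ is
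\[
\sum_{I\sqcup J=\{2,\dots,n\}}\ip{u_I(0),\tp(f_1)u_J(0)} .
\]
This expression is multilinear in the real functions $a_j$. Extend it by continuity and complex multilinearity, which means using $\overline{a_j}$ in $u_I$. We may then take $a_j(t)=e^{-iz_jt}$ for $t\le0$, where $\im z_j>0$. Each integral in \eqref{dyson} becomes a resolvent. With $z_1=-z_2-\dots-z_n$, the result is
\[
\sum_\sigma\mathcal M_n\big(\lambda^\sigma(z);f_{\sigma(1)},\dots,f_{\sigma(n)}\big),
\]
where the indices before $1$ in $\sigma$ come from $I$ and those after it come from $J$. Thus $\mathcal G(z)=0$ when $\im z_2,\dots,\im z_n>0$, as required.

That (iii) also implies $\mathcal G=0$ is shown in Appendix~\ref{app:scatt}.
\end{proof}

We can now complete the proof of the main result.

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (iv), and let $U=D(h,0)$. By \eqref{displace} and \eqref{gauge}, $U^*H_2U$ and $H_1$ differ by a constant. Thus $U$ maps $\Omega_1$ to $\Omega_2$ up to a phase, and intertwines $\tH_1,\tp_1$ with $\tH_2,\tp_2$. This gives (i) and (ii). For a wave packet $w$, the operators $U$ and $D_t(w)$ commute up to the phase $\exp(\pm i\int h\,\partial_tw\,dx)$, which tends to one as $|t|\to\infty$. This gives (iii).

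Conversely, assume one of (i)--(iii), and take $W$ from Lemma~\ref{euclid}. Let $\mathcal K_j$ be the closed span of $\Omega_j$ and the vectors
\[
e^{-\tau_1\tH_j}\tp_j(f_1)\cdots e^{-\tau_n\tH_j}\tp_j(f_n)\Omega_j,\qquad\tau_k>0,\quad f_k\in C_0^\infty(W).
\]
The inner products of these vectors are values of the functions $\mathcal E_k$. Matching corresponding vectors therefore defines a unitary map $U:\mathcal K_1\to\mathcal K_2$, which we extend by zero.

The space $\mathcal K_j$ is invariant under the bounded self-adjoint operators $e^{-\tau\tH_j}$ and $e^{-\tau\tH_j}\tp_j(f)e^{-\tau\tH_j}$, so it reduces them, and $U$ intertwines them. Hence $U$ is regular and intertwines $e^{it\tH_1}$ with $e^{it\tH_2}$. Letting $\tau\to0$, we get $U\tp_1(f)=\tp_2(f)U$ for $f\in C_0^\infty(W)$. Thus \eqref{intertwine} holds for every $T$, with $h_W=v_2-v_1$.

Proposition~\ref{rigidity} gives $h\in C^\infty(\R)$ satisfying \eqref{gauge} and $U\phi(x)=(\phi(x)-h(x))U$. Taking the matrix element between $\Omega_2$ and $\Omega_1$, we find that $h=v_2-v_1$ on $\R$. So $h$ is bounded, by Lemma~\ref{point}. Outside a compact set it satisfies $\partial_x^2h=m^2h$. It therefore decays exponentially with all its derivatives, and (iv) follows.
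\end{proof}

\appendix

\section{Reflection amplitudes}\label{app:scatt}

We complete the proof of Lemma~\ref{euclid}. Assume that $\mathcal R_1=\mathcal R_2$, and choose $W$ to the right of the supports of $g_1$ and $g_2$. Consider real sources
\[
f=\sum_{j=1}^n\eps_ja_j(t)f_j(x),\qquad a_j(t)=\int\hat a_j(z)e^{-izt}\,dz,\qquad\hat a_j\in C_0^\infty(\{|z|>m\};\mathbb C).
\]
Let $w$ be the solution of $(\Box+m^2)w=f$ that vanishes to the left of $W$. It is obtained by solving an ordinary differential equation in $x$ for each frequency $z$. Since $|z|>m$, to the right of $W$ we have $w=w_++w_-$, where $w_+$ and $w_-$ are right-moving and left-moving wave packets. By nonstationary phase, the Cauchy data of $w-w_\pm$ tend to zero rapidly in the Schwartz space as $t\to\pm\infty$.

The function $w$ vanishes on the support of $g_j$, so $B_w=0$ in Lemma~\ref{props}(d). Hence, for both theories,
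\[
e^{itH}\U_{-\phi(f)}(t,t')e^{-it'H}=e^{i\theta(t,t')}\,e^{itH}D_t(w)e^{-itH}\;e^{it'H}D_{t'}(w)^*e^{-it'H},
\]
with the same $\theta(t,t')$. As $t\to\infty$ and $t'\to-\infty$, the vacuum expectation of the right-hand side is
\[
e^{i\theta(t,t')}\big(\mathcal R(-w_+,-w_-)+o(1)\big).
\]
So the difference of the two vacuum expectations tends to zero. This remains true when $\phi$ is replaced by $\tp$, because $\int a_j\,dt=0$.

By Duhamel's formula, the solution that equals $\Omega$ at time $t'$ differs from $\sum_{k\le n}u^{(k)}$ by $O(|\eps|^{n+1})+o(1)$ as $t'\to-\infty$, uniformly in $t$. Comparing the coefficients of $\eps_1\cdots\eps_n$, we conclude that
\begin{equation}\label{timeordered}
\lim_{t\to\infty}\ip{\Omega,u_{\{1,\dots,n\}}(t)}=i\sum_{j=1}^n\int_\R a_j(t)\ip{\Omega,\tp(f_j)u_{\{1,\dots,n\}\setminus\{j\}}(t)}\,dt
\end{equation}
is the same in the two theories. By multilinearity, this also holds for complex $a_j$.

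Insert a factor $e^{-\delta\tau}$ in each integral \eqref{dyson}. By dominated convergence and the induction following \eqref{dyson}, the right-hand side of \eqref{timeordered} is recovered as $\delta\downarrow0$. For $\delta>0$ it can be computed by Fourier transformation. We obtain
\begin{equation}\label{bv}
\lim_{\delta\downarrow0}\int_{z_1+\dots+z_n=0}\ \prod_{j=1}^n\hat a_j(z_j)\sum_\sigma\Delta\mathcal M_n\big(\lambda^\sigma(z)+i\delta(1,\dots,1);f_{\sigma(1)},\dots,f_{\sigma(n)}\big)\,dz=0 .
\end{equation}

Now take the $\hat a_j$ supported near the coordinates of the point
\[
z^0=(-2m(n-1),2m,\dots,2m).
\]
Near $z^0$, a proper partial sum that contains $z_1$ has negative real part, and $\Delta\mathcal M_n$ is holomorphic across the real axis in that variable. A partial sum that omits $z_1$ has positive imaginary part whenever $\im z_2,\dots,\im z_n>0$. Boundary values do not depend on the direction of approach within a convex cone. Hence the limit in \eqref{bv} is the boundary value of $\mathcal G$ from the wedge $\im z_2,\dots,\im z_n>0$, tested against $\prod_j\hat a_j$.

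We may take $\hat a_1=1$ near $z_1^0$ and choose $\hat a_2,\dots,\hat a_n$ freely, with small supports. So this boundary value vanishes near $z^0$, and $\mathcal G=0$. This completes the induction.

\section{Couplings without compact support}\label{app:volume}

Allow $g$ in \eqref{class} to be any smooth non-negative function. This includes the translation invariant $P(\phi)_2$ models and their inhomogeneous perturbations. By (F5), the dynamics with $g$ cut off far away defines a group $\alpha_t$ of automorphisms of the union of the algebras $\mathcal A(I)$ over bounded intervals $I$.

A \emph{locally normal ground state} is a state $\ip{\cdot}$ that is normal on each such $\mathcal A(I)$ and has the following property. For all local $Y,Y'$, the function $t\mapsto\ip{Y\alpha_t(Y')}$ has a bounded continuous extension to the closed upper half-plane that is holomorphic in the interior.

\begin{theorem}
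Let $P_1,P_2$ be two such interactions, with locally normal ground states $\ip{\cdot}_1,\ip{\cdot}_2$. Assume that, for some $T_0>0$,
\[
\big\langle\alpha^j_{t_1}(e^{i\phi(f_1)})\cdots\alpha^j_{t_n}(e^{i\phi(f_n)})\big\rangle_j
\]
is the same for $j=1,2$ whenever $n\geq1$, $|t_k|<T_0$ and $f_k\in C_0^\infty(W)$. Then \eqref{gauge} holds on $\R$, with a real smooth function $h$ that vanishes on $W$.
\end{theorem}

\begin{proof}
Use $t_1$ and the differences $t_{k+1}-t_k$ as variables. In each variable separately, the correlation function is the boundary value of a bounded holomorphic function. Extending the equality one variable at a time, we obtain it for all times.

Fix $T$, and multiply $g_j$ by a non-negative cutoff function that equals one on $W_{T+1}$. By (F5), this does not change the correlation functions for $|t_k|<T$. The restriction of $\ip{\cdot}_j$ to $\mathcal A(W_{T+1})$ is normal, so it is given by a density matrix on $\F$. Theorem~\ref{local} gives \eqref{gauge} on $W_T$. The functions $h$ obtained for different $T$ solve the same ordinary differential equation and vanish on $W$. They therefore define one function on $\R$.
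\end{proof}

\end{document}
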